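\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\No}{N_{\mathrm{out}}}

\begin{document}
\title{\textsc{Critical transition scenarios in inflationary cosmology: threshold, duration, and spectrum of ultra-slow roll}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study when a canonical inflaton can pass from slow roll through ultra-slow roll to an oscillatory exit, using the exact Einstein--scalar equations. The first transition is impossible during inflation if $(\ln V)_{,\phi\phi}\le 3/4$. This constant is sharp, and the massive model never makes the transition. Arbitrarily long and accurate ultra-slow-roll episodes arise precisely near a connection to the strong stable manifold of a degenerate de Sitter point. For a general class of inflection potentials this connection occurs at exactly one field scale and splits transversally. In any smooth unfolding, whatever the order of the degeneracy, we find the duration of ultra-slow roll up to a vanishing error, the duration of the second slow-roll stage that must follow, and the leading linear curvature spectrum. For monotone potentials a sharp inequality bounds the duration by the logarithm of the remaining number of e-folds. We also solve a plateau model at its critical scale in closed form.
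\end{abstract}

\tableofcontents

\section{Introduction}

Ultra-slow roll (USR) is the inflationary regime in which the slope of the potential is negligible against Hubble friction, so that $\dot\phi\propto a^{-3}$ \cite{kinney}. Building on \cite{persist,MI}, Cotsakis \cite{versal} proposed to classify inflationary histories as chains of regimes, the principal chain being slow roll (SR) $\to$ USR $\to$ oscillatory exit. In that proposal the massive potential supplies the mechanism, and USR is a passage through a fold bottleneck, with dwell time of order $\mu^{-1/2}$ in the unfolding parameter. The chain is not derived there from the field equations, and general potentials are left open.

Several parts of the problem have been studied elsewhere. Pattison et al.\ \cite{pattison} analysed the stability of USR once it has begun. Gong and Lin \cite{gonglin} gave an exact chart of instantaneous regimes, and Cruces et al.\ \cite{cruces} constructed an analytical model of a smooth SR--USR transition. The closest work to ours is that of Itzhaki and Kovetz \cite{IK}, extended in \cite{DDS,DD}. They found numerically a critical field scale for overshooting an inflection point, at which the number of e-folds diverges with an integer exponent. They explained the exponent by patching a friction-dominated stage of logarithmic length to a slow-roll stage at constant $H$. That two-stage picture is theirs.

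We prove the following, without slow-roll or constant-$H$ approximations.
\begin{enumerate}
\item There is a sharp curvature threshold for SR $\to$ USR, also in the presence of a fluid and negative spatial curvature (Theorem~\ref{thm:threshold}). The chain of \cite{versal} does not occur in the massive model (Corollary~\ref{cor:massive}).
\item In smooth families, a strong stable connection is the only source of arbitrarily long and accurate USR after SR (Theorem~\ref{thm:necessity}).
\item The critical scale observed in \cite{IK} exists, is unique, and is crossed transversally, with an explicit splitting coefficient (Theorem~\ref{thm:scale}).
\item In every unfolding of this connection, the histories that exit follow the chain
\begin{equation}\label{eq:chain}
\mathrm{SR}\longrightarrow\mathrm{USR}\longrightarrow\mathrm{SR}\longrightarrow\text{oscillatory exit}.
\end{equation}
Their dwell times and spectrum are given by Theorems~\ref{thm:main} and \ref{thm:spectrum}. Tilts, barriers and degeneracies of any order are allowed.
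\item Monotone potentials obey a sharp, non-asymptotic inequality between the deceleration of the field and the time left to exit (Theorem~\ref{thm:bound}).
\end{enumerate}

Section~\ref{sec:threshold} treats the threshold and Sec.~\ref{sec:centre} the organising centre. Section~\ref{sec:laws} derives the transition laws, Sec.~\ref{sec:examples} works out two scenarios, and Sec.~\ref{sec:discussion} discusses the scope of the results.

We use reduced Planck units and smooth potentials. A prime denotes $d/dN$, where $N=\ln a$, and
\[
\lambda=-\frac{V_{,\phi}}{V},\quad \kappa=(\ln V)_{,\phi\phi},\quad v=\phi',\quad
\epsilon=-\frac{H'}{H},\quad \Omega_V=\frac{V}{3H^2},\quad q=-\frac{V_{,\phi}}{3H\dot\phi}.
\]
A \emph{history} is an expanding solution. Fix a tolerance $0<\delta\le1/3$. An \emph{SR episode} is an interval on which $\epsilon<1$ and $|q-1|\le\delta$. A \emph{USR episode} is one on which $\epsilon<1$ and $|q|\le\delta$. This is the usual meaning of USR \cite{pattison}; it is more specific than the condition $\epsilon\ll1$, $|\eta|=O(1)$ used in \cite{versal}. Unless stated otherwise, the universe is flat and contains only the scalar field.

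\section{The threshold for ultra-slow roll}\label{sec:threshold}
In this Section, we show that leaving slow roll for ultra-slow roll requires a definite convexity of $\ln V$.

\subsection{An exact regime equation}
On any expanding FRW background, the equation $\ddot\phi+3H\dot\phi+V_{,\phi}=0$ and its time derivative give (cf.\ \cite{pattison})
\begin{equation}\label{eq:riccati}
(\ln|\dot\phi|)'=-3(1-q),\qquad q'=q(3+\epsilon-3q)-\frac{V_{,\phi\phi}}{3H^2}.
\end{equation}
Where $V>0$ we also have
\begin{equation}\label{eq:mass}
q=\frac{\Omega_V\lambda}{v},\qquad \frac{V_{,\phi\phi}}{3H^2}=\Omega_V\kappa+\frac{q^2v^2}{\Omega_V}.
\end{equation}
In the flat scalar case $\epsilon=v^2/2$ and $\Omega_V=1-\epsilon/3$. The density $\rho=3H^2$ is then nonincreasing, and
\begin{equation}\label{eq:system}
\phi'=v,\qquad v'=F(\phi,v):=(3-v^2/2)\,(\lambda(\phi)-v).
\end{equation}

\subsection{The sharp threshold}
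\begin{theorem}\label{thm:threshold}
Let the universe be flat or open, and allow an uncoupled fluid with $\rho_m\ge0$ and $\rho_m+p_m\ge0$. Suppose that $\Omega_V>2/3$ and $\kappa\le3/4$ along a segment of a history. If $\dot\phi\neq0$ and $q>1/2$ initially, the same holds on the whole segment. For every $\kappa_0>3/4$, by contrast, there is a potential with $\kappa\le\kappa_0$ and a flat scalar history that passes from SR to USR with $\epsilon$ arbitrarily small throughout.
\end{theorem}

In the flat scalar case $\Omega_V>2/3$ is exactly the condition $\epsilon<1$. The number $3/4$ corresponds to the familiar critical damping $m=3H/2$ of a test field in de Sitter space. The theorem shows that backreaction does not lower it anywhere in the inflationary range.

\begin{proof}
While $q>1/2$, the first equation in \eqref{eq:riccati} prevents $\dot\phi$ from vanishing. The Friedmann equations give $1-\Omega_V\ge v^2/6$ and $\epsilon\ge v^2/2$. At a first time with $q=1/2$ we would have $q'\le0$. However, \eqref{eq:riccati} and \eqref{eq:mass} give
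\[
q'=\frac34+\frac\epsilon2-\Omega_V\kappa-\frac{v^2}{4\Omega_V}
\ \ge\ \frac{v^2}{4}\left(\frac32-\frac1{\Omega_V}\right)>0 .
\]

For sharpness, choose a smooth $\chi(N)$, equal to $0$ at early times and to $1$ at late times, with $0\le\chi'\le\kappa_0-3/4$. Solve $v'=-(3-v^2/2)\chi v$ from a small positive early value. Define $\lambda=(1-\chi)v$ as a function of $\phi=\int v\,dN$, and extend it by zero to the right. Then \eqref{eq:system} holds, and
\[
\kappa=-\lambda'/v=\chi'+(3-\epsilon)\chi(1-\chi)\le\kappa_0 .
\]
Along this history $q=(1-\epsilon/3)(1-\chi)$ passes from nearly $1$ to $0$.
\end{proof}

\subsection{Persistence in the log-concave class}
The exponential potential and, for $p>0$, the potentials $|\phi|^p$, $|1-e^{\phi/M}|^p$, $|\tanh(\phi/M)|^p$ and $1+\cos(\phi/M)$ all have $\kappa\le0$ between their zeros. None of them passes from SR to USR before inflation ends. Since $\lambda/v\ge q>1/2$, their histories also stay clear of the boundary $\lambda/v=1/2$ for superhorizon growth in the chart of \cite{gonglin}. For the massive model we can cover all later times.

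\begin{corollary}\label{cor:massive}
For $V=\frac12m^2\phi^2$, no USR episode ever follows an SR episode.
\end{corollary}
\begin{proof}
We have $q>1/2$ until $\epsilon$ first equals $1$. At that time \eqref{eq:mass} gives $2/|\phi|=|\lambda|\ge3\sqrt2/4$, so $\phi^2\le32/9$, and $\rho=3V/2$. Since $\rho$ is nonincreasing, $\phi^2\le16/3$ and $|\lambda|\ge\sqrt3/2$ afterwards. Whenever $\epsilon<1$ again and $\dot\phi\ne0$, \eqref{eq:mass} gives $|q|>1/\sqrt6>\delta$.
\end{proof}

\section{The organising centre}\label{sec:centre}
In this Section, we identify the orbit that organises long USR episodes and locate it in parameter space. We call a history \emph{critical} if $\dot\phi>0$ throughout and, as $N\to\infty$, $q\to0$ and $\phi$ tends to a point where $V>0$ and $V_{,\phi}=V_{,\phi\phi}=0$. Connections of this kind are familiar from saddle-node separatrix loops \cite{schecter} and minimal-speed travelling fronts \cite{HR}.

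\subsection{The local chart}\label{sec:chart}
Let $V_\alpha$ be a smooth family with finitely many parameters $\alpha$, positive near $\phi=0$, with $\lambda_0(0)=\kappa_0(0)=0$. After adjoining $\alpha'=0$ to \eqref{eq:system}, all eigenvalues at the origin vanish except one, which equals $-3$.

We use the standard reduction theorem \cite[Ch.~5]{SSTC}. Near such an equilibrium there are a centre manifold and an invariant foliation by strong stable curves, both of any prescribed finite smoothness. Projection along the leaves maps solutions to solutions on the centre manifold and preserves time. Thus there are $C^3$ functions $s(\phi,\alpha)$ and $u(\phi,v,\alpha)$ such that the graph $v=s(\phi)$ is invariant, $u=\phi$ on it, and $u'=s(u)$ along all nearby histories. At the origin $s=s_{,\phi}=0$ and $du=d\phi+dv/3$ at fixed $\alpha$. Invariance of the graph reads $F(\phi,s)=ss_{,\phi}$, that is,
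\begin{equation}\label{eq:invariance}
\lambda=s\left(1+\frac{s_{,\phi}}{3-s^2/2}\right).
\end{equation}
In particular $s$ and $\lambda$ have the same sign. Put
\[
w=v-s(\phi),\qquad S=s(u),\qquad r=S/w,\qquad \beta=|u|+|w|+|\alpha| .
\]

\begin{lemma}\label{lem:chart}
There is a continuous function $R=O(|w|+S^2)$ such that
\begin{equation}\label{eq:rates}
S'=s_{,\phi}(u)S,\qquad w'=-(3+s_{,\phi}(u)+R)w,\qquad (\ln|r|)'=3+2s_{,\phi}(u)+R .
\end{equation}
Whenever $r\ge0$ or $|r|\ge2$,
\begin{equation}\label{eq:q}
v=(S+w)(1+O(\beta)),\qquad q=\frac{S}{S+w}+O(\beta).
\end{equation}
\end{lemma}
\begin{proof}
By invariance, $w'=F(\phi,s+w)-F(\phi,s)-s_{,\phi}(\phi)w$. Between $s$ and $s+w$ we have $F_{,v}=-3+\frac32v^2-v\lambda=-3+O(s^2+w^2)$. Also $\phi-u=O(w)$, so $s_{,\phi}(\phi)=s_{,\phi}(u)+O(w)$ and $s(\phi)=S+O(\beta w)$. This gives \eqref{eq:rates} and the formula for $v$. By \eqref{eq:invariance}, $\lambda(\phi)=S+O(\beta(|S|+|w|))$, which gives the formula for $q$.
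\end{proof}

We work in a box $|u|,|w|\le c$. We take $c$ and $|\alpha|$ so small that the error in $q$ is below $\delta/2$ and
\begin{equation}\label{eq:box}
\epsilon\le\tfrac14,\qquad |s_{,\phi}|\le\tfrac12,\qquad (\ln|w|)'\le-2,\qquad 2\le(\ln|r|)'\le4 .
\end{equation}
Constants $C$ below are independent of $\alpha$.

At $\alpha=0$, a history with $v>0$ that tends to the origin has two possibilities. If $S\ne0$, then $w/S\to0$ and $q\to1$. If $S=0$, then $u\equiv0$ and the history is critical. In the second case $w>0$ and $R=O(w)$ is integrable, so
\begin{equation}\label{eq:A}
A:=\lim_{N\to\infty}e^{3N}v=w(0)\exp\left(-\int_0^\infty R\,dN\right)\in(0,\infty).
\end{equation}

\subsection{Long episodes force a critical history}
\begin{theorem}\label{thm:necessity}
Let $V_\alpha$ be any smooth family, positive on a compact field interval, and let $\alpha_j\to0$. Suppose that a history of $V_{\alpha_j}$, moving in this interval with $\dot\phi>0$, passes from SR to a USR episode of tolerance $\delta_j\to0$ and length $L_j\to\infty$. Then, after time translations, a subsequence converges on $N\ge0$ to a critical history of $V_0$.
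\end{theorem}
\begin{proof}
Let $N=0$ be the last time before the episode at which $q=1/2$, and let $N_j\to\infty$ be the end of the episode. At $N=0$ we have $3H\dot\phi=-2V_{,\phi}$, so the initial data are bounded. Pass to a subsequence on which they converge. On $[0,N_j]$ we have $q\le1/2$, so $e^{3N/2}\dot\phi$ is nonincreasing. Hence the limit history tends to a point $(\phi_*,0)$, and the $j$th history tends to the same point uniformly on $[N_j-1,N_j]$.

Integrating \eqref{eq:riccati} over this last e-fold gives $\int V_{,\phi\phi}/(3H^2)\,dN=O(\delta_j)$. Thus $V_{0,\phi\phi}(\phi_*)=0$, and $V_{,\phi}=-3qH\dot\phi$ gives $V_{0,\phi}(\phi_*)=0$.

At $N=0$ we have $q'\le0$, and so $V_{,\phi\phi}\ge9H^2/4$. The limit history therefore starts away from $\phi_*$ and is not an equilibrium. Its velocity never vanishes, since by monotonicity it would then remain zero. Finally $q\le1/2$ along it, so the dichotomy of Sec.~\ref{sec:chart} gives $q\to0$.
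\end{proof}

\subsection{The slow-roll history and its offset}
We call a smooth family $V_\alpha\ge0$ on $\mathbb R$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Its only zero is a nondegenerate minimum $\phi_{\rm vac}(\alpha)>0$, continuous in $\alpha$. Beyond it $V_{,\phi}>0$ and $V\to\infty$.
\item[(A2)] As $\phi\to-\infty$, $\lambda_\alpha$ is positive and $\lambda_\alpha,\kappa_\alpha\to0$, uniformly in $\alpha$.
\item[(A3)] $\lambda_0(0)=0$, and $\lambda_0>0$ elsewhere to the left of the vacuum.
\end{itemize}
Polynomial and plateau potentials with one stationary inflection are typical examples. The order of the inflection is unrestricted.

\begin{lemma}\label{lem:sr}
Each $V_\alpha$ has exactly one history that comes from $\phi=-\infty$ with $v\to0^+$. It depends continuously on $\alpha$, and $\epsilon\to0$, $q\to1$ as $\phi\to-\infty$, uniformly in $\alpha$.
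\end{lemma}
\begin{proof}
Start far to the left with $v=\lambda$. By \eqref{eq:system}, $v(\phi)\le\sup_{(-\infty,\phi]}\lambda$. The ratio $g=\lambda/v$ obeys $g'=(3-\epsilon)g(1-g)-\kappa$. For $0<\eta<1/2$, the band $|g-1|\le\eta$ is therefore forward invariant while $\epsilon\le1$ and $|\kappa|<2\eta(1-\eta)$. Sending the starting point to $-\infty$ along a subsequence gives a history with the stated uniform limits.

With $E=-\ln(1-v^2/6)$, equation \eqref{eq:system} becomes
\begin{equation}\label{eq:E}
\frac{dE}{d\phi}=\lambda-v,\qquad \frac{dv}{dE}=\frac{3-\epsilon}{v}>0 .
\end{equation}
For two such histories $|E_1-E_2|$ is nonincreasing and vanishes at $-\infty$, so they coincide. Uniqueness and the uniform bounds give continuity in $\alpha$.
\end{proof}

We call this the \emph{slow-roll history}.

\begin{corollary}
In an admissible family, the slow-roll histories have arbitrarily long and accurate USR episodes on their first descent to the vacuum, as $\alpha\to0$, if and only if the slow-roll history of $V_0$ is critical.
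\end{corollary}
\begin{proof}
Sufficiency follows from continuity. For necessity, $q$ is near $1$ far to the left, and $\lambda\to\infty$ at the vacuum, so the transition and the episode lie in a fixed compact interval. Theorem~\ref{thm:necessity} gives a critical limit, which must end at $\phi=0$. By continuity it is the slow-roll history of $V_0$.
\end{proof}

In the critical case, set $N=0$ on a section $\phi=\phi_0(\alpha)<0$, smooth in $\alpha$, which the critical history crosses inside the box. The \emph{offset} is $\nu(\alpha)=u|_{N=0}$. It is continuous, and $\nu(0)=0$.

\subsection{The critical scale}
\begin{theorem}\label{thm:scale}
Let $U$ be an admissible potential and let $V=U(x)$ with $x=\phi/M$. There is exactly one $M_c\in(0,\infty)$ for which the slow-roll history is critical. For $M<M_c$ this history crosses $\phi=0$. For $M>M_c$ it tends to $\phi=0$ with $q\to1$. Moreover,
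\begin{equation}\label{eq:Theta}
\frac{d\nu}{dM}\Big|_{M_c}=-\Theta,\qquad \Theta=\frac1p\int_{-\infty}^0a^3\dot\phi\,dx>0,\qquad p=\lim_{N\to\infty}a^3\dot\phi,
\end{equation}
evaluated on the critical history.
\end{theorem}
\begin{proof}
\emph{Existence.} Since $\lambda>0$ for $\phi<0$, the history either crosses $\phi=0$ with $v>0$ or tends to the origin. Let $\mathcal O$ be the set of $M$ for which it crosses. Let $\mathcal C$ be the set for which it tends to the origin from the left with $q\to1$. Both are open. For $\mathcal C$ this holds because $u<0$ in the box is an open condition, and it forces convergence with $q\to1$. Every other $M$ is critical.

Write $\ell=-U_{,x}/U$, so that \eqref{eq:E} reads $dE/dx=\ell-Mv$. Then $E(0^-)\ge\int_{-1}^0\ell\,dx-\sqrt6M$, and small $M$ belong to $\mathcal O$.

Next, $\ell\le\ell_0\min(1,|x|)$ on $x\le0$ for some $\ell_0$. For large $M$ we have $v\le\ell_0/M<1$ at $\phi=-1$. On the segment $0<v=-\phi\le1$,
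\[
(v+\phi)'\le v\left[1-\tfrac52\left(1-\ell_0/M^2\right)\right]<0 .
\]
Hence $v<-\phi$ thereafter, and $M\notin\mathcal O$. So $M_c=\sup\mathcal O$ is finite and positive. It lies in neither open set and is therefore critical.

\emph{Transversality.} The difference quotient of $E$ in $M$ solves a linear equation, whose damping coefficient is a mean value of $M\,dv/dE$. This coefficient tends to infinity as $x\to-\infty$, so we may pass to the limit in the variation-of-constants formula. Since $M\,dv/dE=d\ln(a^3H)/dx$, the result is
\[
\partial_ME(x)=-\frac1{a^3H}\int_{-\infty}^x a^3\dot\phi\,d\tilde x .
\]
At any critical $M$, compute $\nu=u(Mx_0,v(x_0),M)$ on a section $x=x_0$. Then
\[
\frac{d\nu}{dM}=x_0u_{,\phi}+u_{,M}-\frac{(3-\epsilon)u_{,v}}{a^3\dot\phi}\int_{-\infty}^{x_0}a^3\dot\phi\,dx .
\]
The left side does not depend on $x_0$, because $u'=O(u^2)$ in this family. Let $x_0\to0$. Then $u_{,v}\to1/3$, and $u_{,M}\to0$ because $u(0,0,M)=0$ for all $M$. The limit $p$ is finite and positive by \eqref{eq:A}. This proves \eqref{eq:Theta}.

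\emph{Uniqueness.} By \eqref{eq:Theta}, scales just below any critical scale have $\nu>0$ and lie in $\mathcal O$. Since $E$ decreases with $M$, we have $\mathcal O=(0,M_c)$. Hence $M_c$ is the only critical scale.
\end{proof}

\section{Universal laws for the transition}\label{sec:laws}
In this Section, we describe the histories near a critical one and compute their curvature spectrum.

\subsection{Concatenation and dwell times}
Let $V_\alpha$ be admissible, and let the slow-roll history of $V_0$ be critical. Call $\alpha$ \emph{passing} if $\lambda_\alpha>0$ on $[\nu,c]$. For such $\alpha$ put
\[
D=\lambda_\alpha(\nu),\qquad T=\int_\nu^c\frac{d\phi}{\lambda_\alpha(\phi)} .
\]
Let $N_*$ be the time at which $r=1$, and $\No$ the time at which $u=c$.

\begin{theorem}\label{thm:main}
For small non-passing $\alpha$, the slow-roll history tends to a de Sitter equilibrium. As $\alpha\to0$ through passing values, in any manner, the following hold.
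\begin{itemize}
\item[(a)] The history follows the chain \eqref{eq:chain}. It is in USR on $[0,N_*-C_\delta]$ and in SR on $[N_*+C_\delta,\No]$, where $C_\delta=\frac12\ln(2/\delta)$. Locally uniformly in $n$,
\[
q(N_*+n)\longrightarrow\frac1{1+e^{-3n}} .
\]
\item[(b)] With $A$ as in \eqref{eq:A},
\begin{equation}\label{eq:duration}
N_*=\frac{\ln(A/D)}{\sqrt{9-12\kappa_\alpha(\nu)}}+o(1),\qquad \No\sim T,\qquad \frac{N_*}{\No}\to0 .
\end{equation}
\item[(c)] If also $\lambda_\alpha\ge0$ to the left of the vacuum, then
\[
N_*=\tfrac13\ln(A/D)+o(1),\qquad \No=N_*+T+O(1).
\]
\end{itemize}
\end{theorem}
\begin{proof}
For small $\alpha$ we have $s(\pm c)>0$. If $\alpha$ is not passing, the solution of $u'=s(u)$ stays in $(-c,c)$ and tends to a zero of $s$, while $w\to0$. This is the first assertion. From now on $\alpha$ is passing, so $S,w>0$, and $S(0)\sim D\to0$ by \eqref{eq:invariance}.

\emph{Duration of USR.} By \eqref{eq:box}, as long as $r\le1$ we have
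\[
N\le\tfrac12\ln(1/D)+C,\qquad S\le CD^{3/4},\qquad |u-\nu|\le CD^{3/4}\ln(1/D).
\]
So $r$ reaches $1$ inside the box, and $\beta(N_*)\to0$. Also $N_*\ge\frac14\ln(1/D)-C\to\infty$. Put $\sigma=s_{,\phi}(\nu)$. The same bounds give
\begin{equation}\label{eq:sigma}
\int_0^{N}s_{,\phi}(u)\,dn=\sigma N+o(1)\qquad\text{uniformly for }0\le N\le N_* .
\end{equation}
On $[0,N_*]$ we have $S\le w$, and hence $|R|\le Ce^{-2N}$. By dominated convergence and \eqref{eq:A}, $\int_0^{N_*}R\,dN=\ln(w(0)/A)+o(1)$. Integrating $(\ln r)'$ from $0$ to $N_*$ now gives
\[
(3+2\sigma)N_*=\ln(A/D)+o(1).
\]
Differentiating \eqref{eq:invariance} at $\nu$ gives $-\kappa_\alpha(\nu)=\sigma+\sigma^2/3+O(D)$. Thus $(3+2\sigma)^2=9-12\kappa_\alpha(\nu)+O(D)$, which proves the first formula in \eqref{eq:duration}.

\emph{The episodes.} The initial SR episode comes from Lemma~\ref{lem:sr}. By \eqref{eq:box}, $r\le\delta/2$ before $N_*-C_\delta$, and $r\ge2/\delta$ after $N_*+C_\delta$. Near $N_*$ we have $\beta\to0$, so $r(N_*+n)\to e^{3n}$. The statements about $q$ follow from \eqref{eq:q}.

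\emph{Total time.} We have exactly $\No=\int_\nu^cdu/s$, and this tends to infinity. Fix a small $c_1>0$. The contributions of $[c_1,c]$ to $\No$ and $T$ are bounded. On $[\nu,c_1]$ we have $s/\lambda=1+O(c_1)$ and $|s_{,\phi}|\le Cc_1$ for small $\alpha$. The first estimate gives $\No\sim T$. For the last claim in (b), $S$ must grow from $S(N_*)\le ce^{-2N_*}$ to $s(c_1)$ at logarithmic rate at most $Cc_1$. Hence $\liminf\No/N_*\ge2/(Cc_1)$, and $c_1$ is arbitrary.

\emph{The monotone case.} Here $s\ge0$ on $[-2c,2c]$. Choose $K\ge\sup|s_{,\phi\phi}|$ so large that $|s_{,\phi}|/K\le c$. Taylor's formula with increment $-s_{,\phi}/K$ gives Glaeser's inequality $s_{,\phi}^2\le2Ks$ on $[-c,c]$ \cite{glaeser}. Thus $\sigma=O(\sqrt D)$, which gives the first formula in (c). Moreover, by \eqref{eq:invariance},
\[
\frac1s-\frac1\lambda=\frac{s_{,\phi}}{s\,(3+s_{,\phi}-s^2/2)}=\frac{s_{,\phi}}{3s}+O(1).
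\]
Integration gives $\No-T=\frac13\ln(1/D)+O(1)$.

\emph{The exit.} The state at $\No$ tends to $(c,s(c,0))$. This point lies on an orbit of $V_0$ issuing from the origin, so its density is below $V_0(\phi_1)$ for some $\phi_1\in(0,c)$. For small $\alpha$ the history is therefore confined after $\No$ to a compact part of $\phi>\phi_1$, where the vacuum is the only equilibrium. Since $\dot\rho=-3H\dot\phi^2$, LaSalle's principle shows that it tends to the vacuum. With $m^2=V_{,\phi\phi}(\phi_{\rm vac})$, the polar angle of $(m(\phi-\phi_{\rm vac}),\dot\phi)$ then has time derivative $-m+o(1)$. The field oscillates infinitely often.
\end{proof}

\subsection{A bound away from the critical limit}
For monotone potentials, a long USR episode forces a long sequel even when no parameter is small.

\begin{theorem}\label{thm:bound}
Let $V>0$, $\lambda\ge0$ and $\lambda_{,\phi\phi}\le K$ on $(-\infty,\phi_2]$, with $K>0$. If a history moves in this range on $[N_1,N_2]$ with $v>0$ and $v'(N_1)\le0$, then
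\begin{equation}\label{eq:bound}
v(N_1)^{-1/2}\le v(N_2)^{-1/2}+\sqrt{K/2}\,(N_2-N_1).
\end{equation}
The constant $\sqrt{K/2}$ is optimal. If a USR episode of length $L$ ends at $N_1$, and $\epsilon(N_2)=1$, then
\begin{equation}\label{eq:log}
3(1-\delta)L\le\tfrac12+2\ln\left(1+\sqrt K\,(N_2-N_1)\right).
\end{equation}
\end{theorem}
\begin{proof}
Where $\lambda_{,\phi}>0$, Taylor's formula with increment $-\lambda_{,\phi}/K$ gives $\lambda_{,\phi}\le\sqrt{2K\lambda}$. Since $\lambda\le v$ at $N_1$, it follows that at later times
\[
\lambda\le G^2,\qquad G:=\sqrt{v(N_1)}+\sqrt{K/2}\,\bigl(\phi-\phi(N_1)\bigr).
\]
Now $G$ increases, and $v$ decreases whenever $v>\lambda$. Hence $v\le G^2$, and $(1/G)'=-\sqrt{K/2}\,v/G^2\ge-\sqrt{K/2}$. Integration gives \eqref{eq:bound}.

During USR, $(\ln v)'\le-3(1-\delta)+\epsilon\le-1$. Thus $\int\epsilon\,dN\le1/2$ over the episode, and $v(N_1)\le\sqrt2\,e^{1/2-3(1-\delta)L}$. With $v(N_2)=\sqrt2$, \eqref{eq:bound} gives \eqref{eq:log}.

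For optimality, apply Theorem~\ref{thm:scale} with $\ell=x^2/(1+x^4)$ on $x\le1$. Here $\ell_{,xx}=(2-24x^4+6x^8)/(1+x^4)^3\le2$, so $K=2/M^3$. Let $M\uparrow M_c$, and take $N_1=N_*+n$ and $N_2=\No$. By Theorem~\ref{thm:main} and \eqref{eq:sigma}, $v'(N_1)<0$ and $v(N_1)\sim D(1+e^{-3n})$. Also $D\sim K\nu^2/2$ and $N_2-N_1\sim2/(K\nu)$. The ratio of the two sides of \eqref{eq:bound} tends to $(1+e^{-3n})^{-1/2}$, and $n$ is arbitrary.
\end{proof}

\subsection{The curvature spectrum}
Let $\zeta$ be the linear comoving curvature perturbation of wavenumber $k$, in the Bunch--Davies state of the remote past. Put $\omega=k/(aH)$, $B=a^3Hv^2$ and $Q=v\zeta$. The Mukhanov--Sasaki equation \cite{mukhanov} has the equivalent forms
\begin{equation}\label{eq:MS}
(B\zeta')'+B\omega^2\zeta=0,\qquad Q''+(3-\epsilon)Q'+(\omega^2+m_{\rm e}^2)Q=0,
\end{equation}
where $m_{\rm e}^2=(3-\epsilon)[\kappa+(\lambda-v)^2]$. We take $c$ small enough that $|m_{\rm e}^2|\le1/8$ in the box. Let $\mathcal P(k)=k^3|\zeta(\No)|^2/(2\pi^2)$ and $H_*^2=V_0(0)/3$.

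\begin{theorem}\label{thm:spectrum}
In the setting of Theorem~\ref{thm:main}, let $\alpha\to0$ through passing values. Let $k=aH$ at a time $N_k$ with $N_k\to\infty$ and $\No-N_k\to\infty$. Then
\begin{equation}\label{eq:spectrum}
\mathcal P(k)\sim\left(\frac{H_*}{2\pi\,\lambda_\alpha(u(N_k))}\right)^2 .
\end{equation}
\end{theorem}

Thus one formula covers USR, the crossover and the second SR stage. It is the slow-roll formula, with the slope evaluated at $u$ instead of $\phi$. For $N_k\le N_*$, \eqref{eq:sigma} gives $\mathcal P\sim(H_*/2\pi D)^2e^{-2\sigma N_k}$, a flat plateau in the monotone case. That the spectrum need not register the end of USR is expected from Wands duality \cite{wands,karam}. The superhorizon integral used below is in the spirit of \cite{leach}.

\begin{proof}
\emph{Horizon crossing.} In conformal time $\tau$, the function $y=aQ$ obeys
\[
y_{,\tau\tau}+[k^2-(aH)^2(2-\epsilon-m_{\rm e}^2)]\,y=0 .
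\]
Before $\No$, $m_{\rm e}^2$ is uniformly bounded, and $\epsilon\le1/2$ outside an interval of bounded length. Hence $\int_{-\infty}^\tau(aH)^2d\tilde\tau\le CaH$. By Gronwall's inequality, $(y,y_{,\tau}/k)$ differs from the plane wave by a relative amount $O(1/\omega)$ up to $N_k$. The propagator in these variables is uniformly bounded there.

For each fixed $L$ we have $\beta\to0$ on $[N_k-L,N_k+L]$. On this interval \eqref{eq:MS} therefore tends to the massless de Sitter equation. Letting $L\to\infty$ afterwards gives, up to a constant phase,
\[
\sqrt{2k^3}\,Q(N_k+n)\longrightarrow H_*(1-ie^{-n})\exp(ie^{-n})\quad\text{in }C^1_{\rm loc}.
\]
So we can choose $N_1$, with $N_1-N_k\to\infty$ sufficiently slowly, such that at $N_1$
\begin{equation}\label{eq:N1}
\sqrt{2k^3}\,|Q|\to H_*,\qquad Q'/Q\to0,\qquad \omega,\beta\to0,\qquad S\sim S(N_k).
\end{equation}

\emph{The transfer integral.} Let $I(N)=B(N)\int_N^{\No}dn/B(n)$. We claim that
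\begin{equation}\label{eq:I}
I\le Cv/S\quad\text{on }[0,\No],\qquad I\sim v/(3S)\quad\text{at }N_1 .
\end{equation}
Put $J=a^3HwS$. By \eqref{eq:rates} and \eqref{eq:q},
\[
(\ln J)'=-\epsilon-R=O(w+S^2),\qquad B=J\,\frac{(1+r)^2}{r}\,(1+O(\beta)).
\]
Use $\xi=(1+r(n))/(1+r(N))$ as integration variable, and let $\bar\beta$ be the maximum of $\beta$ on $[N,n]$. Then
\[
I(N)=\frac{v(N)}{3S(N)}\int_1^{\xi_{\rm out}}\frac{J(N)}{J(n)}\,(1+O(\bar\beta))\,\frac{d\xi}{\xi^2}.
\]
By \eqref{eq:box}, $(\ln(1+r))'\ge2S/(S+w)$, so $S^2\le C\beta^2(\ln(1+r))'$. It follows that
\[
|\ln(J(N)/J(n))|\le Cw(N)+C\bar\beta^2\ln\xi .
\]
For small $c$ the integrand is at most $C\xi^{-3/2}$, which proves the first claim. For $N=N_1$, any fixed $\xi$ is reached within a bounded time after $\max(N_1,N_*)$. Hence $\bar\beta\to0$ for fixed $\xi$, and $\xi_{\rm out}\to\infty$. Dominated convergence proves the second claim.

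\emph{Superhorizon evolution.} Integrating the first equation in \eqref{eq:MS} twice gives
\begin{equation}\label{eq:volterra}
\zeta(\No)=\zeta(N_1)+I(N_1)\zeta'(N_1)-\int_{N_1}^{\No}\omega^2I\zeta\,dn .
\end{equation}
At $N_1$ we have $\zeta'/\zeta=Q'/Q+3-\epsilon-3q=3w/(S+w)+o(1)$. By \eqref{eq:I}, the first two terms of \eqref{eq:volterra} sum to
\[
\frac QS\left[\frac Sv+\frac w{S+w}+o(1)\right]=\frac QS\,(1+o(1)),
\]
evaluated at $N_1$.

It remains to bound the integral. The ratio $X=Q'/Q$ obeys $X'=-(3-\epsilon)X-X^2-\omega^2-m_{\rm e}^2$. After $N_1$, on the circle $|X|=1/4$, we have $|X|'\le-\frac{11}{16}+\frac1{16}+\frac14<0$. So $|X|\le1/4$ throughout. By \eqref{eq:box}, $|Q|/S$ grows at logarithmic rate at most $3/4$, while $\omega^2$ decays at rate at least $3/2$. Since $I|\zeta|\le C|Q|/S$, the integral is $O(\omega^2|Q|/S)$ evaluated at $N_1$, and is negligible. Now \eqref{eq:N1} and \eqref{eq:invariance} give \eqref{eq:spectrum}.
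\end{proof}

\section{Two worked scenarios}\label{sec:examples}
In this Section, we apply these laws to the generic inflection and to a model whose critical history is explicit.

\subsection{The fold and its two-parameter chart}
Suppose $\lambda_0=b\phi^2+O(\phi^3)$ with $b>0$. After a translation of $\phi$ depending on $\alpha$,
\[
\lambda_\alpha=\mu+b\phi^2\bigl(1+O(|\phi|+|\alpha|)\bigr).
\]
The local parameter $\mu$ and the global offset $\nu$ are independent. To see this, take a scale family and add to $\lambda$ the term $\mu\chi(\phi)$, where $\chi$ is a cutoff equal to $1$ near $0$ and supported to the right of the section. By \eqref{eq:Theta}, the map $(\mu,M)\mapsto(\mu,\nu)$ is a local diffeomorphism. The organising centre thus has codimension two.

By Theorem~\ref{thm:main}, the history is trapped exactly when $\mu\le0$ and $\nu\le\phi_+$, where $\phi_+\sim\sqrt{-\mu/b}$ is the larger zero of $\lambda_\alpha$. All other nearby histories follow \eqref{eq:chain}.

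For passing parameters with $\mu\ge0$, let $\theta\in[0,\pi)$ be the polar angle of $(\sqrt b\,\nu,\sqrt\mu)$. Then $D\sim\mu+b\nu^2$ and $T\sim(bD)^{-1/2}\,\theta/\sin\theta$. Eliminating $D$ gives
\begin{equation}\label{eq:fold}
N_*=\frac23\ln\left(\sqrt{Ab}\,\No\frac{\sin\theta}{\theta}\right)+o(1),\qquad
\mathcal P_{\rm plateau}\sim\left(\frac{H_*b}{2\pi}\right)^2\left(\No\frac{\sin\theta}{\theta}\right)^4 .
\end{equation}
In particular, the coefficient $2/3$ implied by \eqref{eq:log} as $\delta\to0$ is attained.

The ordinary bottleneck is the different limit $\mu\to0^+$ at fixed $M>M_c$. At $\mu=0$ we then have $w/S\to0$. So for small $\mu$ the history reaches a fixed section $u<0$ with $|r|$ large, and $|r|$ increases afterwards. The passage takes a time asymptotic to $\pi/\sqrt{b\mu}$, the known slow-roll count \cite{baumann}. By \eqref{eq:q} it is spent entirely in SR. The $\mu^{-1/2}$ law of \cite{versal} therefore measures a slow-roll episode.

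For a higher inflection, with $\lambda\sim b\phi^{2j}$ at $M_c$, Theorems~\ref{thm:scale} and \ref{thm:main} give, as $M\uparrow M_c$,
\begin{equation}\label{eq:exponents}
\No\sim\frac{[\Theta(M_c-M)]^{1-2j}}{(2j-1)\,b},\qquad
N_*=\frac13\ln\frac{A}{b\,[\Theta(M_c-M)]^{2j}}+o(1).
\end{equation}
This proves the exponents $2j-1$ found in \cite{IK} and determines their amplitudes.

\subsection{A solvable plateau model}
Let $z=1-e^{\phi/M}$ and
\begin{equation}
V=3H_*^2\,(1+32z^3+48z^4)=3H_*^2\,(1+2z)^2(1-4z+12z^2).
\end{equation}
This potential is admissible. It has a plateau as $z\to1$, an inflection at $z=0$, and a vacuum at $z=-1/2$. A solution of the Hamilton--Jacobi equation $V=3H^2-2H_{,\phi}^2$ defines a history through $\dot\phi=-2H_{,\phi}$ \cite{SB}. The identity
\[
(1+8z^2)^2-16z^2(1-z)^2=1+32z^3+48z^4
\]
shows that $H=H_*(1+8z^2)$ is such a solution when $M^2=32/3$. Along it, for $0<z<1$,
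\[
\epsilon=\frac{48z^2(1-z)^2}{(1+8z^2)^2}\le\frac34,\qquad
q=\frac{3z(1+2z)}{1+8z^2},\qquad x'=\frac{3z(1-z)}{1+8z^2}.
\]
Since $\epsilon\to0$ as $z\to1$, this is the slow-roll history. Since $q\to0$ as $z\to0$, it is critical. By uniqueness,
\[
M_c=\sqrt{32/3},
\]
and the transition takes place without interrupting inflation.

From \eqref{eq:riccati}, $d\ln(a^3\dot\phi)/dx=3q/x'=9e^{-x}-6$. Substituting $\xi=e^{-x}$ in \eqref{eq:Theta} gives
\[
\Theta=e^9\int_1^\infty\xi^5e^{-9\xi}\,d\xi=\frac{37498}{177147}.
\]
Here $b=96/M_c^3=9/M_c$. As $M\uparrow M_c$, equations \eqref{eq:fold} and \eqref{eq:exponents} become
\[
\No\sim\frac{19683}{37498}\,\frac{M_c}{M_c-M},\qquad
N_*=\frac23\ln\No+O(1),\qquad
\mathcal P_{\rm plateau}\sim\frac{243}{32}\left(\frac{H_*}{2\pi}\right)^2\No^4 .
\]

\section{Discussion: scope of the classification}\label{sec:discussion}

The results confirm one part of the picture in \cite{versal}: arbitrarily long and accurate USR after SR requires a nonhyperbolic equilibrium. Neither a drifting slope nor a local fold is sufficient, however. The history must also arrive along the strong stable direction, which is a global condition. When it does, USR lasts a logarithmic time, and a much longer second slow-roll stage separates it from the oscillations.

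There are three limitations. First, only Theorem~\ref{thm:threshold} includes a fluid and spatial curvature. Second, Theorems~\ref{thm:necessity}, \ref{thm:main} and \ref{thm:spectrum} concern limits within smooth families. They do not classify short episodes, or families that develop kinks, although Theorems~\ref{thm:threshold} and \ref{thm:bound} still apply to each smooth potential that meets their hypotheses. Third, the background is classical and the perturbations are linear. The physical use of \eqref{eq:spectrum} requires $\mathcal P\ll1$, which can be arranged for each passing $\alpha$ because \eqref{eq:system} does not depend on the normalisation of $V$. At fixed normalisation, quantum diffusion will matter sufficiently close to the critical history.

\end{document}
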